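\documentclass[amsmath,twocolumn,prb,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Lee--Yang zeros of Rydberg arrays from their ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lee--Yang (LY) zeros of a classical Rydberg blockade chain are real and negative, which rules out a phase transition. We extend this analysis to arrays of any geometry with arbitrary pair interactions. We prove that the zeros at all temperatures are controlled by a single zero-temperature integer $D$, the largest difference in excitation number between two ground states that cross as the local detunings are varied. No zero lies in the sector $|\arg y|\leq\pi/(2D)$ of the fugacity plane, while for suitable detunings the zeros approach the angle $\pi/D$. A family of arrays therefore has a uniform zero-free sector if and only if $D$ is bounded. For an arbitrary blockade graph with repulsions along strings of atoms, we determine the zero-free sector exactly. In particular, we confirm a conjecture of Li and Yang on the interpolation between blockade radii. We also discuss the consequences for measurements with a probe atom.
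\end{abstract}
\maketitle

\section{Introduction}
The grand partition function of a finite lattice gas is a polynomial in the fugacity with nonnegative coefficients. Yang and Lee showed that a phase transition requires its complex zeros to approach the positive real axis as the system grows~\cite{Yang1952}. For attractive pair interactions they located these zeros on a circle, regardless of the geometry~\cite{Lee1952}.

For repulsive interactions the geometry matters, and the known results concern special structures. Heilmann and Lieb proved that the zeros of monomer--dimer systems are real and negative~\cite{Heilmann1972}. Chudnovsky and Seymour extended this to hard-core gases on claw-free graphs~\cite{Chudnovsky2007}, and Jerrum and Patel found zero-free regions for further classes of graphs~\cite{Jerrum2025}. With soft repulsions, real zeros are known when each site belongs to at most two uniformly coupled units~\cite{Heilmann1971,Lebowitz2012}. On the other hand, two coupled antiferromagnetic chains already have non-real zeros~\cite{Kam2026}.

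Rydberg arrays call for a more general answer, since the atoms can be positioned at will and their interaction does not stop at the blockade radius~\cite{Bernien2017}. Li and Yang proved that the zeros of a one-dimensional (1d) blockade model are real and negative for every radius~\cite{Li2022}. From numerical results they conjectured that this survives a finite repulsion just outside the blockade. They also proposed to measure the zeros with a probe atom, following Refs.~\cite{Wei2012,Peng2015}.

In this paper we give a criterion that applies to every classical pair interaction, of either sign and any range, in any dimension. If the excitation number of the ground state never jumps by more than $D$, there are no zeros with $|\arg y|\leq\pi/(2D)$ at any temperature. This is optimal up to a factor of two for each interaction separately. The necessity of small jumps is elementary and was observed, in the language of Newton polytopes, in Ref.~\cite{Alimohammadi2021}. The new point is that they suffice. By a second method we then remove the factor of two for a large class of interactions. This class contains the models of Refs.~\cite{Chudnovsky2007,Li2022}, as well as two-dimensional networks with van der Waals tails along their links.

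\section{Rydberg Hamiltonian, ground states, and LY zeros}
Consider $n$ atoms with occupations $x_i=0,1$, and write $N(x)=\sum_i x_i$. Without the Rabi term the Hamiltonian is $H=-\Delta N+E$, where
\begin{equation}
E(x)=\sum_{i<j}V_{ij}x_ix_j-\sum_i\delta_ix_i .
\end{equation}
The $\delta_i$ are real local detunings. The couplings $V_{ij}=V_{ji}$ are arbitrary real numbers or $+\infty$, the latter describing a blockade. With $y=e^{\beta\Delta}$, the partition function is
\begin{equation}
Z(y)=\sum_x y^{N(x)}e^{-\beta E(x)}=\sum_m F_m y^m .
\end{equation}

We call $v\in\{0,\pm1\}^n$ a \emph{move} if, for some choice of $\delta$, the energy $E$ has exactly two minimizers and their difference is $v$. Define
\begin{equation}
D=\max_{v\ \mathrm{move}}|N(v)| .
\end{equation}
This number depends only on $V$. Our first main result is
\begin{theorem}\label{prop:1}
Let $V$ be arbitrary.

(a) For all $\beta>0$ and all $\delta$, $Z(y)$ has no zero with $|\arg y|\leq\pi/(2D)$.

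(b) For a suitable $\delta$, a zero of $Z(y)$ converges to $e^{i\pi/D}$ as $\beta\to\infty$.
\end{theorem}

The main idea is to show that two independent thermal configurations differ by a collection of moves with independent random signs. We obtain this collection by comparing two copies of the system, then two copies of their difference, and so on. Each step doubles $\beta$, so that eventually only ground states remain. Repeated comparisons of this kind were used by Gandolfi to prove correlation inequalities~\cite{Gandolfi2019}, building on Ref.~\cite{Berg2013}. The identity behind a single step is a form of Riemann's relation for theta functions; see also Ref.~\cite{Regev2017}.

For $d\in\{0,\pm1\}^n$, set
\begin{equation}
U(d)=\sum_{i<j:\ d_id_j=1}V_{ij}.
\end{equation}
Take two configurations with sum $s=x+x'$ and difference $d=x-x'$. The support of $d$ is $S=\{i:s_i=1\}$, and at fixed $s$ the pairs $(x,x')$ correspond bijectively to the vectors $d\in\{\pm1\}^S$. A coupling inside $S$ contributes only when both of its sites are occupied in the same copy. All other contributions are fixed by $s$. Hence
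\begin{equation}\label{eq:two}
E(x)+E(x')=C(s)+U(d)
\end{equation}
for some function $C$. This gives a description of the moves that does not involve the detunings, analogous to Voronoi's criterion for the facet vectors of a lattice~\cite{Conway1992}.

\begin{lemma}\label{lem:move}
A vector $v$ with nonempty support $S$ is a move if and only if $U(v)<\infty$ and $\pm v$ are the only minimizers of $U$ on $\{\pm1\}^S$.
\end{lemma}
\begin{proof}
If $x,x'$ are the only minimizers of $E$, any other pair with the same sum has a larger total energy. The condition then follows from Eq.~\eqref{eq:two}.

For the converse, first let $V$ be finite. Choose $\delta_i=\frac12\sum_{j\in S\setminus\{i\}}V_{ij}$ for $i\in S$, and make the other $\delta_i$ so negative that all minimizers of $E$ are supported in $S$. For $x$ supported in $S$,
\begin{equation}\label{eq:sym}
E(x)=\tfrac12U(d)+\mathrm{const},\quad d_i=2x_i-1\ (i\in S).
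\end{equation}
The minimizers are thus the two configurations with $d=\pm v$, and they differ by $v$.

If some couplings are infinite, replace them by a finite constant large enough to preserve the hypothesis, and choose $\delta$ as above. Restoring the infinite values lowers no energy. It also leaves the energies of the two minimizers unchanged, because $U(v)<\infty$.
\end{proof}

In particular, every single-site flip is a move, so $D\geq1$. For a pure blockade, the moves are the two-colorings of connected bipartite induced subgraphs of the blockade graph. Then $D=1$ exactly when this graph is claw-free, as it is for the chains of Ref.~\cite{Li2022}. For a soft example, put one atom at the center of an equilateral triangle of three others, with $1/r^6$ repulsion. The vector $(-1,1,1,1)$ is a move, and $D=2$.

Let $P_{S,\beta}$ be the probability distribution proportional to $e^{-\beta U(d)}$ on $\{\pm1\}^S$, whenever $U$ is not identically infinite there. The key step is the following lemma.

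\begin{lemma}\label{lem:split}
$P_{S,\beta}$ is a convex combination of distributions of
\begin{equation}\label{eq:signs}
d=\epsilon_1v_1+\cdots+\epsilon_pv_p,
\end{equation}
where $v_1,\dots,v_p$ are moves whose supports partition $S$ and the $\epsilon_j$ are independent uniform signs.
\end{lemma}
\begin{proof}
Denote the set of these convex combinations by $\mathcal M_S$. It is the convex hull of finitely many points and is therefore closed. We use induction on $|S|$, for all $\beta$ at once. The case $S=\emptyset$ is trivial.

Draw $d,d'$ independently from $P_{S,\beta}$. Let $A$ be the set of sites in $S$ where they agree, and let $B=S\setminus A$. Then $d=a+b$ and $d'=a-b$, with $a\in\{\pm1\}^A$ and $b\in\{\pm1\}^B$. For $i\in A$ and $j\in B$, exactly one of $d_id_j$ and $d'_id'_j$ equals $1$. It follows that
\begin{equation}
U(d)+U(d')=2U(a)+2U(b)+\sum_{i\in A,\,j\in B}V_{ij}.
\end{equation}
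The last term depends only on $A$. Given $A$, the vectors $a$ and $b$ are therefore independent, with distributions $P_{A,2\beta}$ and $P_{B,2\beta}$.

If $A$ and $B$ are both nonempty, the induction hypothesis shows that the conditional distribution of $d=a+b$ lies in $\mathcal M_S$. Otherwise $d'=\pm d$, and the conditional distribution of $d$ is $P_{S,2\beta}$. This second case has probability $q_\beta=2\sum_dP_{S,\beta}(d)^2$. Iterating $k$ times, we find that $P_{S,\beta}$ is a mixture of $P_{S,2^k\beta}$, with weight
\begin{equation}
R_k=q_\beta\,q_{2\beta}\cdots q_{2^{k-1}\beta},
\end{equation}
and a member of $\mathcal M_S$, with weight $1-R_k$.

As $k\to\infty$, $P_{S,2^k\beta}$ converges to the uniform distribution on the minimizers of $U$, which come in opposite pairs. If there is only one pair $\pm v$, then $v$ is a move by Lemma~\ref{lem:move}, and the limit belongs to $\mathcal M_S$. If there are at least two pairs, $q_{2^k\beta}$ has a limit of at most $1/2$, so $R_k\to0$. In both cases $P_{S,\beta}$ lies in the closure of $\mathcal M_S$, which is $\mathcal M_S$.
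\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Write $y=|y|e^{i\theta}$, and draw $x,x'$ independently from the Gibbs distribution at fugacity $|y|$. The average of $e^{i\theta N(x-x')}$ is $|Z(y)|^2/Z(|y|)^2$. By Eq.~\eqref{eq:two}, the difference $x-x'$ has distribution $P_{S,\beta}$ once the sum is given. We apply Lemma~\ref{lem:split} and average over the signs to get
\begin{equation}\label{eq:cos}
\frac{|Z(y)|^2}{Z(|y|)^2}=\mathbb E\prod_j\cos\big(\theta N(v_j)\big),
\end{equation}
where $\mathbb E$ averages over a random collection of moves. For $|\theta|\leq\pi/(2D)$ every factor is nonnegative. The event $x=x'$ has positive probability and gives the empty product $1$. This proves (a).

For (b), choose $\delta$ so that $E$ has exactly two minimizers $x,x'$, with $N(x)-N(x')=D$. Then $e^{\beta E(x)}Z(y)\to y^{N(x')}(1+y^D)$ as $\beta\to\infty$, and Hurwitz's theorem gives the required zero.
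\end{proof}

\section{Further structure of the distribution of LY zeros}\label{sec:structure}
The bound in Proposition~\ref{prop:1} does not involve the size of the array, the temperature, or the strength of the couplings. It can therefore be carried to the thermodynamic limit.

\begin{corollary}
A family of interactions has a common zero-free sector around the positive real axis, for all temperatures and local detunings, if and only if $D$ is bounded on the family. In that case, along any sequence of arrays for which $n^{-1}\ln Z(y)$ has a finite limit for all $y>0$, the limit is analytic in $y>0$.
\end{corollary}
\begin{proof}
The first statement is Proposition~\ref{prop:1}. In the common sector, the functions $Z(y)^{1/n}$ are holomorphic and bounded in modulus by $Z(|y|)^{1/n}$. They converge locally uniformly by Vitali's theorem. The limit has no zeros by Hurwitz's theorem, so its logarithm is analytic.
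\end{proof}

By part (b), the zeros can be real for all $\beta$ and $\delta$ only if $D=1$. In the other direction we have the following result.

\begin{corollary}
If $D=1$, all zeros have negative real part and $F_m^2\geq F_{m-1}F_{m+1}$ for all $m$. If the shifted couplings $V_{ij}-\gamma$ have $D=1$ for some $\gamma>0$, all zeros of $Z$ are real, negative, and simple whenever $\beta\gamma>\ln4$.
\end{corollary}
\begin{proof}
The first claim is part (a). Next, fix a sum $s$ with $N(s)=2m$ and the moves in Eq.~\eqref{eq:signs}. Then $N(d)$ is a sum of an even number of independent signs, so the value $0$ is at least as likely as the value $2$. Summing over $s$ gives $F_m^2\geq F_{m-1}F_{m+1}$.

Adding $\gamma$ to every coupling multiplies $F_m$ by $e^{-\beta\gamma m(m-1)/2}$. Under the last hypothesis we therefore have $F_m^2\geq e^{\beta\gamma}F_{m-1}F_{m+1}$. A polynomial with positive coefficients and $F_m^2>4F_{m-1}F_{m+1}$ has only real simple zeros~\cite{Kurtz1992}.
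\end{proof}

The factor of two disappears at particle--hole symmetry. Let $V$ be finite and $\delta_i=\frac12\sum_{j\neq i}V_{ij}$. By Eq.~\eqref{eq:sym}, Lemma~\ref{lem:split} now applies to a single copy, and
\begin{equation}
\frac{Z(e^{i\theta})}{Z(1)}=e^{in\theta/2}\,\mathbb E\prod_j\cos\frac{\theta N(v_j)}{2}.
\end{equation}
Thus there are no zeros on the unit circle with $|\theta|<\pi/D$.

\section{Sharp sectors and interpolations between blockade radii}
We now remove the factor of two for all detunings, at the price of some structure in the couplings. A \emph{string} is a sequence of distinct sites. Let $\mathcal I$ be a set of strings that contains every consecutive substring of each of its members, and let $G$ be any graph on the sites. We consider the family
\begin{equation}\label{eq:family}
V_{ij}=\begin{cases}+\infty,& ij\in G,\\[2pt] \sum_{I\in\mathcal I:\ i,j\in I}J_I,&\text{otherwise},\end{cases}
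\end{equation}
with arbitrary $J_I\geq0$. Let $D_*$ be the largest value of $D$ in this family. Our second main result is
\begin{theorem}\label{prop:2}
For all $J_I\geq0$, $\beta>0$, and $\delta$, the partition function has no zero with $|\arg y|<\pi/D_*$. The angle $\pi/D_*$ cannot be increased.
\end{theorem}

Optimality follows from Proposition~\ref{prop:1}(b). For the bound, we examine the zero of smallest angle in the whole family and show that it must come from a system with only two configurations. The reduction to a smallest support is in the spirit of Motzkin and Straus~\cite{Motzkin1965}.

\begin{proof}
Write $N_I=\sum_{i\in I}x_i$. The Gibbs distributions of the family at positive fugacity are the distributions
\begin{equation}\label{eq:gibbs}
w(x)\propto\exp\Big(\sum_i\mu_ix_i-\sum_IK_IN_I^2\Big)
\end{equation}
on the configurations allowed by $G$, with $\mu_i\in\mathbb R$ and $K_I\geq0$. Their closure $\mathcal W$ is compact. Up to normalization, it is invariant under $w\mapsto we^{tf}$ for small $t\geq0$ in each of the cases
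\begin{equation}\label{eq:directions}
f\ \text{affine},\qquad f=-N_I^2,\qquad f=\pm\ln w .
\end{equation}
In the affine case any $t$ is allowed. By taking limits, $\mathcal W$ is also invariant under conditioning on the value of a site.

Suppose that the proposition fails. By compactness there is a smallest $\theta_*\in(0,\pi/D_*)$ such that $\sum_xw(x)e^{i\theta_*N(x)}=0$ for some $w\in\mathcal W$. Choose such a $w$ whose support $X$ is as small as possible. For a function $f$ on $X$, write
\begin{equation}
[f]=\sum_{x\in X}w(x)f(x)e^{i\theta_*N(x)},
\end{equation}
so that $[1]=0$.

Among the sites that are not constant on $X$, put $i$ and $j$ in the same class if $x_i=x_j$ throughout $X$ or $x_i=1-x_j$ throughout $X$. Each class $c=1,\dots,k$ is described by one variable $\sigma_c=0,1$, and $k\geq1$. The minimality of $X$ gives $[\sigma_c]\neq0$.

\emph{Step 1: variation of the zero.} For $f$ as in Eq.~\eqref{eq:directions}, consider
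\begin{equation}
Q(t,\theta)=\frac{\sum_x we^{tf}e^{i\theta N}}{\sum_x \sigma_1we^{tf}e^{i\theta N}}
\end{equation}
near $(0,\theta_*)$, where it vanishes. If $Q$ were real at a nearby point with $t\geq0$ and $\theta<\theta_*$, multiplying the weights by $(1-Q)^{\sigma_1}$ would make the numerator vanish. This contradicts the choice of $\theta_*$. Hence $\operatorname{Im}Q$ has a constant sign $\eta$ in this region. The sign does not depend on $f$, since the region includes $t=0$.

Define the real linear functional
\begin{equation}
\mathcal L(f)=\eta\operatorname{Im}\big([f]/[\sigma_1]\big).
\end{equation}
By continuity $\eta\operatorname{Im}Q(t,\theta_*)\geq0$. Expanding in $t$ gives $\mathcal L(f)\geq0$, and also $\mathcal L(f^2)\geq0$ if $[f]=0$. In particular,
\begin{equation}\label{eq:first}
\mathcal L(1)=\mathcal L(x_i)=\mathcal L(\ln w)=0,\qquad \mathcal L(N_I^2)\leq0 .
\end{equation}

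\emph{Step 2: pairs of classes.} By Eq.~\eqref{eq:first}, $[\sigma_c]=g_c[\sigma_1]$ with $g_c$ real and nonzero. Replacing $\sigma_c$ by $1-\sigma_c$ where necessary, we take $g_c>0$. For $c\neq c'$, the affine function $f=g_{c'}\sigma_c-g_c\sigma_{c'}$ has $[f]=0$. The inequality $\mathcal L(f^2)\geq0$ then reads
\begin{equation}
M_{cc'}\equiv-\mathcal L(\sigma_c\sigma_{c'})\geq0 .
\end{equation}

We claim that $M_{cc'}>0$. Split the sum $[1]$ according to the value of $(\sigma_c,\sigma_{c'})$. At least three of the four values occur in $X$, and the corresponding partial sums are nonzero by the minimality of $X$. If $M_{cc'}=0$, all these sums are real multiples of $[\sigma_1]$. They add up to zero, and any three or four corners of a square are connected by its sides. Hence two sums of opposite sign belong to values that differ in only one variable. Conditioning on the other variable and reweighting produces a zero at $\theta_*$ with a smaller support. This contradiction proves the claim.

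It follows that all four values occur. Otherwise $\sigma_c\sigma_{c'}$ would be affine on $X$, giving $M_{cc'}=0$.

\emph{Step 3: strings.} Each site contributes $\pm\sigma_c$ or nothing to $N_I$, up to a constant. Adding these contributions gives $N_I=\mathrm{const}+\sum_ca_c(I)\sigma_c$ with an integer vector $a(I)$. Therefore
\begin{equation}\label{eq:strings}
\mathcal L(N_I^2)=-2\sum_{c<c'}M_{cc'}a_c(I)a_{c'}(I).
\end{equation}
We claim that no $a(I)$ has entries of both signs.

Let $I$ be a shortest counterexample. No nonempty proper initial or final segment of $I$ has $a=0$, since deleting it would leave a shorter counterexample. The vectors of the proper initial segments are thus nonzero and each has one sign. Consecutive ones differ by at most a unit vector, so they all have the same sign, say nonnegative. The last site must then contribute negatively, and the negative part of $a(I)$ is a single entry $-1$. Likewise all proper final segments are nonpositive, and the positive part of $a(I)$ is a single entry $+1$. Equation~\eqref{eq:strings} now gives $\mathcal L(N_I^2)>0$, contradicting Eq.~\eqref{eq:first}.

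Call $I$ \emph{linking} if $a(I)$ has at least two nonzero entries. We have shown that $\mathcal L(N_I^2)<0$ for linking strings, and $\mathcal L(N_I^2)=0$ for all others.

\emph{Step 4: factorization.} Choose distributions $w_m\to w$ of the form \eqref{eq:gibbs}. On $X$ we have $\ln w_m\to\ln w$, so
\begin{equation}
-\sum_IK_I^{(m)}\mathcal L(N_I^2)=\mathcal L(\ln w_m)\to0 .
\end{equation}
All terms on the left are nonnegative. Hence $K_I^{(m)}\to0$ for every linking string.

Let $Y\supseteq X$ consist of the $2^k$ configurations obtained by choosing the $\sigma_c$ freely and keeping the constant sites fixed. They are all allowed by $G$, because by Step 2 the values they take on any two sites also occur in $X$. On $Y$, $\ln w_m$ is a sum of functions of the individual $\sigma_c$, up to an error that tends to zero. Thus the $\sigma_c$ are independent under $w$, and $[1]$ factorizes over the classes. One factor must vanish. We can condition on all the other classes, so the minimality of $X$ forces $k=1$.

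We are left with $X=\{x,x'\}$. For large $m$, the product $w_m(x)w_m(x')$ exceeds that of every other pair with the same sum. By Eq.~\eqref{eq:two} and Lemma~\ref{lem:move}, $x-x'$ is a move for a member of the family. Hence $\theta_*|N(x-x')|<\pi$, and the two terms of $[1]$ cannot cancel. This is the desired contradiction.
\end{proof}

When $D_*=1$, all zeros are real and negative. With no strings we recover the theorem of Chudnovsky and Seymour, and with it that of Li and Yang.

To include interaction tails, call a potential $\phi(\ell)$ \emph{admissible} if it is infinite within a blockade radius, possibly zero, and is nonnegative, nonincreasing, and convex beyond it. The same convexity condition is familiar from the study of 1d ground states~\cite{Hubbard1978}.

\begin{corollary}\label{cor:real}
For all temperatures, atom positions, and local detunings, the LY zeros are real and negative in the following systems.

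(i) Atoms on an open or closed curve, with an admissible potential of the shortest distance along the curve.

(ii) Networks of such open chains. Each chain end belongs to at most one junction, the end atoms at a junction blockade one another, and different chains have no other interaction.
\end{corollary}
\begin{proof}
Take $\mathcal I$ to be all strings of consecutive atoms along the curves. On the finitely many unblockaded distances of a curve, linear interpolation gives
\begin{equation}
\phi(\ell)=c_0+\sum_pc_p\max(\ell_p-\ell,0),\qquad c_0,c_p\geq0 .
\end{equation}
On a closed curve, each $\ell_p$ is at most half the circumference. The maximum above is then the measure of the set of windows of length $\ell_p$ that contain both atoms. The constant comes from the string of all atoms on the curve. The couplings therefore have the form \eqref{eq:family}, and it remains to show that $D_*=1$.

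For any $J_I\geq0$ and any $d$ with support $S$ and finite $U$,
\begin{equation}\label{eq:Ustrings}
U(d)=\tfrac14\sum_IJ_IN_I(d)^2+\mathrm{const}(S).
\end{equation}
Along an open chain set $h_0=0$ and $h_j=d_1+\cdots+d_j$. For each integer $l$, the sites at which $h$ passes between $l$ and $l+1$ form a \emph{strand}, along which the signs of $d$ alternate. Each strand contributes to $N_I(d)$ either $0$ or the sign of $N_I(d)$. Reversing the signs on any set of strands therefore cannot increase any $|N_I(d)|$.

Such a reversal also respects the blockade within the chain. Indeed, a blockaded pair in $S$ spans a string with no other site of $S$, and $N_I(d)=0$ on that string.

A junction contains at most two sites of $S$. If there are two, they have opposite signs, and we join their strands. A strand can be joined only at its two ends. The resulting components are thus alternating paths or cycles, each with $|N|\leq1$. Reversing one component respects all blockades and, by Eq.~\eqref{eq:Ustrings}, does not increase $U$. By Lemma~\ref{lem:move}, a move has a single component.

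On a closed curve, suppose that $N(d)=m\geq2$. Continue $h$ by $h_{j+n}=h_j+m$, and identify the levels $l$ modulo $m$. This gives $m$ nonempty strands. The contribution of each to $N_I(d)$ again vanishes or has the sign of $N_I(d)$. Reversing one of them does not increase $U$, so $d$ is not a move.
\end{proof}

The interpolation between blockade radii $r$ and $r+1$ considered in Ref.~\cite{Li2022} has $\phi(\ell)=V\max(r+2-\ell,0)$ for $\ell>r$. This potential is admissible for $V\geq0$, which proves the conjecture made there for every $r$ and $n$.

\section{Experimental measurement of the LY zeros}
In the scheme of Refs.~\cite{Wei2012,Peng2015,Li2022}, a probe atom couples to the array through $n_{\rm p}\sum_i\lambda_ix_i$. Up to a phase convention, its coherence is the thermal average $L(t)=\langle e^{it\lambda\cdot x}\rangle$. For equal couplings this is $Z(ye^{i\lambda t})/Z(y)$.

The proposal of Li and Yang places the atoms on a circle or an arc of radius $R$. The true van der Waals potential is then $C_6[2R\sin(\ell/2R)]^{-6}$, which is admissible for $C_6>0$ and $\ell\leq\pi R$. By Corollary~\ref{cor:real}, the coherence can vanish only when $\lambda t$ is an odd multiple of $\pi$, even with the full tail and with static errors in the spacings and detunings.

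Lemma~\ref{lem:split} also covers arbitrary arrays and unequal probe couplings. The derivation of Eq.~\eqref{eq:cos} gives
\begin{equation}
|L(t)|^2=\mathbb E\prod_j\cos(t\,\lambda\cdot v_j).
\end{equation}
Let $\Lambda$ be the largest $|\lambda\cdot v|$ over all moves. The function $-u^{-2}\ln\cos u$ increases on $(0,\pi/2)$, and $\mathbb E\sum_j(\lambda\cdot v_j)^2=2\operatorname{Var}(\lambda\cdot x)$. Jensen's inequality therefore yields
\begin{equation}
|L(t)|\geq(\cos\Lambda t)^{\operatorname{Var}(\lambda\cdot x)/\Lambda^2},\qquad 0\leq\Lambda t<\pi/2 .
\end{equation}
The ground states thus set a time before which no zero can be observed, at any temperature.

\section{Conclusions}
We have shown that for any classical array with pair interactions, the ground-state jump $D$ determines the zero-free sector at all temperatures to within a factor of two. Bounded jumps are necessary and sufficient for a uniform sector, and they exclude a phase transition. For blockade graphs with repulsions along strings, the sector is exactly $|\arg y|<\pi/D_*$.

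Two limitations remain. First, $D$ is a maximum over all local detunings, so a large $D$ does not by itself imply a transition at uniform detuning. Second, we have not removed the factor of two for general $V$. We conjecture that the angle $\pi/D$ is always correct, so that $D=1$ would characterize the interactions whose LY zeros are real at all temperatures and detunings.

\begin{thebibliography}{99}
\bibitem{Yang1952} C. N. Yang and T. D. Lee, Phys. Rev. \textbf{87}, 404 (1952).
\bibitem{Lee1952} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{Heilmann1972} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972).
\bibitem{Chudnovsky2007} M. Chudnovsky and P. Seymour, J. Combin. Theory Ser. B \textbf{97}, 350 (2007).
\bibitem{Jerrum2025} M. Jerrum and V. Patel, arXiv:2510.01466.
\bibitem{Heilmann1971} O. J. Heilmann, Stud. Appl. Math. \textbf{50}, 385 (1971).
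\bibitem{Lebowitz2012} J. L. Lebowitz, D. Ruelle, and E. R. Speer, J. Math. Phys. \textbf{53}, 095211 (2012).
\bibitem{Kam2026} C.-F. Kam, arXiv:2612.47278.
\bibitem{Bernien2017} H. Bernien \emph{et al.}, Nature \textbf{551}, 579 (2017).
\bibitem{Li2022} C. Li and F. Yang, Lee--Yang zeros in the Rydberg atoms, arXiv:2203.16128.
\bibitem{Wei2012} B.-B. Wei and R.-B. Liu, Phys. Rev. Lett. \textbf{109}, 185701 (2012).
\bibitem{Peng2015} X. Peng \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 010601 (2015).
\bibitem{Alimohammadi2021} Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong, Fractionally log-concave and sector-stable polynomials, in \emph{Proc. 53rd ACM Symposium on Theory of Computing} (2021).
\bibitem{Gandolfi2019} A. Gandolfi, in \emph{Sojourns in Probability Theory and Statistical Physics II} (Springer, 2019).
\bibitem{Berg2013} J. van den Berg and A. Gandolfi, Probab. Theory Relat. Fields \textbf{157}, 157 (2013).
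\bibitem{Regev2017} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).
\bibitem{Conway1992} J. H. Conway and N. J. A. Sloane, Proc. R. Soc. London A \textbf{436}, 55 (1992).
\bibitem{Kurtz1992} D. C. Kurtz, Am. Math. Mon. \textbf{99}, 259 (1992).
\bibitem{Motzkin1965} T. S. Motzkin and E. G. Straus, Canad. J. Math. \textbf{17}, 533 (1965).
\bibitem{Hubbard1978} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978).
\end{thebibliography}
\end{document}
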